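\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Piv}{\mathrm{Piv}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{\bf Percolation of words at criticality on the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each vertex of the triangular lattice receives the letter $0$ or $1$ by a fair coin toss. Neither letter has an infinite cluster. Nevertheless, Kesten, Sidoravicius and Zhang showed that almost all words, and all non-constant periodic words, can be read along self-avoiding paths. We prove that there is $\alpha>0$ such that, almost surely, \emph{every} word whose run of equal letters at position $n$ has length $O(n^{\alpha})$ can be read. The transition occurs on a polynomial scale, since the statement is false for $\alpha=1$. We also show that the words with runs of length at most $r$ can all be read when the parameter lies in a window around $1/2$, and that the width of this window is between two negative powers of $r$.
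\end{abstract}

\section{Introduction}

Let $\T$ be the triangular lattice. We draw it with vertex set $\Z^2$ and a straight edge between two vertices whenever their difference is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. Under $\P_p$, the vertices receive independent letters $\eta(v)\in\{0,1\}$, equal to $1$ with probability $p$.

A \textbf{word} is an element $\xi=(\xi_1,\xi_2,\dots)$ of $\Xi=\{0,1\}^{\N}$. It is \textbf{seen from $v$} if some self-avoiding path $(v,v_1,v_2,\dots)$ satisfies $\eta(v_i)=\xi_i$ for all $i\ge1$. Let $W_v$ be the set of words seen from $v$, and let $W_\infty=\bigcup_vW_v$. The critical parameter of $\T$ is $1/2$, and under $\P_{1/2}$ all clusters of both letters are finite \cite{K82}. The two constant words are therefore not seen. We ask which words are.

\subsection{Background and motivation}

Percolation of words was introduced by Benjamini and Kesten \cite{BK}. Most of what is known concerns models in which both letters percolate. There, a coupling due to Wierman \cite{W} shows that each fixed word is seen almost surely, and the problem is to rule out exceptional words. This was done in high dimensions in \cite{BK}, on the close-packed square lattice in \cite{KSZ2}, and on $\Z^d$, $d\ge3$, by Nolin, Tassion and Teixeira \cite{NTT}. For long-range models see \cite{GLS1,CG}.

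Our starting point is the work of Gomes, Lima and Silva \cite{GLS2}, who show that all words are seen in a truncated long-range model on $\Z^2$. As in \cite{NTT,GLS1}, their proof takes a union bound over finite words. In two dimensions this bound is delicate, and they use long edges to make it work. They conjecture that, in their model, coexistence of infinite clusters of the two letters should suffice. Here we go to the boundary of the coexistence regime, in a planar model without long edges. Wierman's coupling then gives no information, and it is not clear that even a given word is seen.

Two results are known at this boundary. Wierman and Appel \cite{WA} proved that the alternating word is seen on $\T$. Kesten, Sidoravicius and Zhang \cite{KSZ1}, answering Open Problem~1 of \cite{BK}, proved that $\P_{1/2}$-almost surely one sees every non-constant periodic word, and almost every word with respect to a non-degenerate product measure. To our knowledge this is still the best description of $W_\infty$. It leaves open, for instance, whether some word with no four consecutive equal letters fails to be seen.

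\subsection{Results}

For $\xi\in\Xi$ and $n\ge1$, let
\[
r_\xi(n)=\inf\{j\ge1:\xi_{n+j}\ne\xi_n\},\qquad k_\xi(n)=\#\{i<n:\xi_i\ne\xi_{i+1}\}.
\]
Thus $r_\xi(n)$ is the length of the \textbf{run} of equal letters that starts at position $n$, and $k_\xi(n)$ counts the changes of letter. Write
\[
\Xi(\alpha,M)=\{\xi\in\Xi: r_\xi(n)\le Mn^{\alpha}\text{ for all }n\ge1\}.
\]
By compactness, $\{\Xi(\alpha,M)\subset W_v\}$ is a countable intersection of cylinder events. Our main theorem says that long runs are the only obstruction to seeing a word.

\begin{theorem}\label{teo1}
There is $\alpha>0$ such that, for every $M\ge1$, $\P_{1/2}$-almost surely some vertex $v$ satisfies $\Xi(\alpha,M)\subset W_v$. In particular,
\[
\P_{1/2}\big(\Xi(\alpha,M)\subset W_0\big)>0,
\]
and almost surely all words with $r_\xi(n)=O(n^\alpha)$ are seen simultaneously.
\end{theorem}

Non-constant periodic words have bounded runs, and a word with i.i.d.\ non-degenerate letters has $r_\xi(n)=O(\log n)$. So Theorem~\ref{teo1} contains both statements of \cite{KSZ1} quoted above. It also applies to almost every word under any law for which the probabilities of $\{r_\xi(n)>n^\alpha\}$ are summable. No independence or stationarity is needed, and the exceptional set of configurations does not depend on the law.

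A polynomial restriction on the runs cannot be avoided, as the following elementary converse shows.

\begin{theorem}\label{teo2}
There is $c>0$ such that, $\P_{1/2}$-almost surely, every $\xi\in W_\infty$ satisfies
\[
\liminf_{n\to\infty}\frac{k_\xi(n)}{\log n}\ge c\qquad\text{and}\qquad r_\xi(n)\le n^2\ \text{ for all large }n.
\]
\end{theorem}

For a large integer $M$, the word that changes letter exactly at the positions $M,M^2,\dots$ belongs to $\Xi(1,M)$ and is not seen. Hence the supremum of the exponents for which Theorem~\ref{teo1} holds lies in $(0,1]$. Our proof gives a small, non-explicit exponent and does not identify this supremum. We expect the following.

\begin{conjecture}
Theorem~\ref{teo1} holds for every $\alpha<1$.
\end{conjecture}

The method also applies away from $p=1/2$, where one of the letters is strictly subcritical.

\begin{theorem}\label{teo3}
There are constants $A,c,C\in(0,\infty)$ such that the following hold for every $r\in\N$.
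\begin{itemize}
\item[(i)] If $|p-1/2|\le cr^{-A}$, then $\P_p$-almost surely there is a vertex from which all words with runs of length at most $r$ are seen.
\item[(ii)] If $|p-1/2|\ge Cr^{-1/4}$, then there is a periodic word with runs of length at most $r$ that is $\P_p$-almost surely not seen.
\end{itemize}
\end{theorem}

Section~\ref{sec2} proves Theorem~\ref{teo1} assuming two lemmas, which are established in Sections~\ref{sec3} and~\ref{sec4}. Theorems~\ref{teo2} and~\ref{teo3} are proved in Sections~\ref{sec5} and~\ref{sec6}.

\section{Proof of Theorem~\ref{teo1}}\label{sec2}

\subsection{Proof overview}

We take no union bound over words. We construct instead one random structure, independent of the word, along which every admissible word can be read. The argument has four parts.

\smallskip\noindent\textbf{Part I.} Any word can be read along an interface between $0$s and $1$s. The use of adjacent paths of the two letters goes back to the double paths of \cite{KSZ1}. At criticality, however, all interfaces are finite.

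\smallskip\noindent\textbf{Part II.} Suppose that a path must pass through a vertex with letter $0$ while the word is in a run of $1$s. If detours of $1$s of \emph{every} length up to $r$ are available next to this vertex, the path can use up the run, provided it has length at most $r$. It then enters the vertex exactly when the letter changes. We call this arrangement a switch. The key estimate, Lemma~\ref{delay}, says that its probability is polynomial in $r$, rather than exponential.

\smallskip\noindent\textbf{Part III.} A switch lets us treat a $0$ as if it were a $1$. A quantitative form of the enhancement argument of Aizenman and Grimmett \cite{AG} shows that this makes the $1$s supercritical, with a correlation length polynomial in $r$ (Lemma~\ref{enh}).

\smallskip\noindent\textbf{Part IV.} We use switches to favour $1$s in the upper half-plane and $0$s in the lower one. As in gradient percolation \cite{N2}, an infinite interface appears between the two. We let $r$ grow as a small power of the distance from the origin, and read the words along this interface.

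\subsection{Notation and standard estimates}

The graph distance from the origin is $|(x,y)|=\max\{|x|,|y|,|x+y|\}$, so balls are hexagons. Paths and circuits are self-avoiding. An $i$-path or $i$-circuit is one whose vertices all have letter $i$. The constants $c,C\in(0,\infty)$ may change from line to line. For $s\in\N$, let
\[
I_s=[-6s,6s]^2,\qquad O_s=[-8s,8s]^2,\qquad \A_s=O_s\setminus I_s .
\]
A circuit \emph{in} $\A_s$ always means one that surrounds $I_s$. If two circuits have intersecting interiors and neither encloses the other, they have at least two common vertices.

We use Harris' inequality, the Russo--Seymour--Welsh (RSW) bounds, and the fact that $\A_s$ contains a $1$-circuit if and only if no $0$-path crosses it. We also need three standard estimates.

\smallskip\noindent\textbf{(E1)} Fix $t\ge1$. For $0<\delta\le1/2$, the $\P_{1/2-\delta}$-probability that a $1$-path crosses an $n\times tn$ rectangle in the short direction is at most $Ce^{-c\delta^2n}$. This combines uniform exponential decay beyond the correlation length \cite[Section 7]{N1} with the fact that this length is $\delta^{-4/3+o(1)}$ \cite{K87,SW}.

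\smallskip\noindent\textbf{(E2)} Let $\pi(m,n)$ be the $\P_{1/2}$-probability that two disjoint $1$-paths and a $0$-path cross the annulus of radii $m<n$, and let $\pi(n)=\pi(1,n)$. Then
\[
\pi(m)\pi(m,n)\le C\pi(n)\qquad\text{and}\qquad \pi(m,n)\ge c\,m/n .
\]
Multiplying the radii by constants changes $\pi$ by at most a constant factor. So does requiring the arms to be well separated and to land on prescribed macroscopic arcs at both ends. See \cite{K87} and \cite[Section 4]{N1}. The lower bound holds because the exponent of $\pi$ is $2/3$ \cite{SW}.

\smallskip\noindent\textbf{(E3)} For a path $\Gamma=(x_0,\dots,x_m)$ and $\theta\in(0,1)$, put $d_i=\theta\min\{i,m-i\}$ and
\[
\Gamma^\theta=\bigcup_i\{v:|v-x_i|\le d_i\}.
\]
With $\P_{1/2}$-probability at least $(m+2)^{-C(\theta)}$, a $1$-path in $\Gamma^\theta$ joins $x_0$ to $x_m$.

To see (E3), require that the balls with $d_i\le200$ consist of $1$s. Across the range $d_i\ge100$, select $O(\log m)$ indices with successive gaps at most $d_i/100$. Around each selected $x_i$, require a $1$-circuit between distances $d_i/4$ and $d_i/2$, and a $1$-path from distance $d_i/10$ to distance $\lfloor d_i\rfloor$. The union of these sets is connected, and RSW and Harris' inequality give the bound.

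\subsection{Delay lines and switches}

Let $\iota(x,y)=(1-x,-y)$, a rotation of $\T$ by a half-turn. We name eight vertices as follows.
\[
\begin{array}{c|cccc}
 & x=-1&x=0&x=1&x=2\\ \hline
y=1& u&w&u'&\\
y=0& &b&b'&\\
y=-1& &\iota(u')&\iota(w)&\iota(u)
\end{array}
\]

\begin{definition}
A \textbf{delay line of capacity $r$} consists of:
\begin{itemize}
\item[D1.] a $1$-path $\sigma$ in $\{y\ge1\}$ from $u$ to $u'$ that avoids $w$;
\item[D2.] for each integer $1\le j\le r$, a $1$-path from $u$ to $w$ with exactly $j$ steps, whose vertices other than $u$ lie strictly inside the circuit formed by $\sigma$, $b'$ and $b$.
\end{itemize}
\end{definition}

\begin{lemma}\label{delay}
There are constants $m,\kappa,C\in(0,\infty)$ such that, for all large $\rho$, with $\P_{1/2}$-probability at least $\rho^{-C}$ there is a delay line of capacity $\kappa\rho$ contained in
\[
\Lambda_\rho=\{(x,y):1\le y\le\rho/100,\ |x|\le m+2y\}.
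\]
\end{lemma}

\begin{definition}
There is a \textbf{switch} of scale $\rho$ at the origin if both $\eta$ and $\eta\circ\iota$ have a delay line of capacity $\kappa\rho$ in $\Lambda_\rho$. Its \textbf{capacity} is $\kappa\rho$. To \textbf{operate} the switch is to give the letter $1$ to $b$ and $b'$. Switches at other centres $z$ are defined by translation. The \textbf{zone} of $z$ is the ball $\{v:|v-z|\le\rho/10\}$.
\end{definition}

The presence of a switch at $z$ is an increasing event, determined by the letters in the zone of $z$. By Lemma~\ref{delay}, its probability is at least $\rho^{-C}$.

\begin{lemma}\label{enh}
There are integers $A\ge2$ and $\rho_0$, and constants $c,C\in(0,\infty)$, with the following property. Let $\rho\ge\rho_0$ and $s\ge10\rho$ be integers, let $\delta=\rho^{-A}$, and suppose $|p-1/2|\le\delta$. Fix a translate of $\rho\Z^2$, and operate all switches of scale $\rho$ whose centres belong to this translate and to $\A_s$. Then, with $\P_p$-probability at least $1-Ce^{-c\delta^2s}$, the resulting configuration has a $1$-circuit in $\A_s$.
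\end{lemma}

\subsection{Reading a word along an interface}\label{reading}

Fix a deterministic family of centres, each with a scale, whose zones are pairwise disjoint and contained in $\{y\ge1\}$. Let $\eta^+$ be obtained from $\eta$ by operating all switches present at these centres.

Let $\mu(x,y)=(x+y,-y)$, the reflection of $\T$ that exchanges the two half-planes, and let $\eta^*=1-\eta\circ\mu$. Define
\[
\tilde\eta(v)=\begin{cases}\eta^+(v),& v\in\{y\ge0\},\\ 1-(\eta^*)^+(\mu v),& v\in\{y<0\}.\end{cases}
\]
In the lower half-plane, mirror images of switches thus turn $1$s into $0$s. We also use the word zone for the mirror image of a zone. A vertex with $\tilde\eta(v)\ne\eta(v)$ is called \textbf{altered}, and its capacity is that of the switch responsible.

An edge is \textbf{mixed} if its endpoints have different letters in $\tilde\eta$. Every face has either zero or two mixed sides. Cross a mixed edge with the letter $1$ on the left, and call the other mixed side of the face just entered its \textbf{successor}. The successor map is a bijection. An \textbf{infinite interface} is a sequence $e_1,e_2,\dots$ of distinct mixed edges, each the successor of the previous one. These notions are invariant under reflecting and simultaneously exchanging the letters.

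\begin{lemma}\label{read}
Let $(e_i)$ be an infinite interface and $v_0$ an endpoint of $e_1$. Let $n_i$ be the number of vertices that are endpoints of $e_1,\dots,e_i$ or lie in a zone containing such an endpoint. Suppose that, for every $i$, each altered endpoint of $e_i$ has capacity at least $\max_{n\le n_i}r_\xi(n)$. Then $\xi$ is seen from $v_0$ in the original configuration $\eta$.
\end{lemma}

\begin{proof}
For a vertex $v$ of the interface, let $\lambda(v)$ be the largest $i$ with $v\in e_i$. Suppose that we have read $\xi_1,\dots,\xi_n$ and stand at a vertex $v$ of the interface. Put $i=\lambda(v)+1$. Then $v$ is the third vertex of the face from which the interface crosses $e_i$, so it is adjacent to both endpoints of $e_i$. Let $v'$ be the endpoint with $\tilde\eta(v')=\xi_{n+1}$. We have $\lambda(v')>\lambda(v)$. If $v'$ is not altered, we step to $v'$.

Suppose that $v'$ is altered. By symmetry, we may use coordinates in which the switch is at the origin, $v'=b$, $\eta(b)=0$ and $\xi_{n+1}=1$. Five neighbours of $b$, namely $b'$, $w$, $u$, $\iota(u')$ and $\iota(w)$, have letter $1$ in $\tilde\eta$. Hence $e_i=\{(-1,0),b\}$. The interface crosses this edge downwards, and so $v=u$. Let $j=r_\xi(n+1)$. As explained below, the vertices used so far are distinct, and all of them are counted by $n_i$. Thus $n+1\le n_i$, and $j$ does not exceed the capacity. We follow the path with $j$ steps from $u$ to $w$ given by D2, which reads the $j$ letters $1$. We then step to $b$, which reads $\xi_{n+j+1}=0$. In both cases we arrive at $v'$, and we repeat the procedure.

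It remains to check that no vertex is used twice. The vertices of the interface that we visit have strictly increasing values of $\lambda$. In particular, each delay line is used at most once. The vertices added by a delay line lie strictly inside a circuit that is monochromatic in $\tilde\eta$. An infinite interface cannot enter such a circuit, so these vertices are not on the interface. Finally, different delay lines are disjoint.
\end{proof}

\subsection{Proof conclusion}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{teo1}]
Let $N=20A$, with $A$ from Lemma~\ref{enh}. For each large $k$, the centres of level $k$ have scale $2^k$ and are the points
\[
(x,y)\in(2^{k-1},0)+2^k\Z^2\quad\text{with}\quad y\ge2^k,\quad 2^{Nk-1}\le x\le2^{N(k+1)+1}.
\]
The first coordinates of centres of levels $k$ and $k+1$ differ by at least $2^{k-1}$, and levels further apart occupy distant ranges. So all zones are disjoint, and $\tilde\eta$ is defined as in Section~\ref{reading}.

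\emph{Two infinite clusters.} Take $x_1$ large, and set $s_i=\lfloor x_i^{1/5}\rfloor$ and $x_{i+1}=x_i+11s_i$. Consider the annulus $(x_i,10s_i)+\A_{s_i}$. Apply Lemma~\ref{enh} to the level $k$ with $2^{Nk}\le x_i<2^{N(k+1)}$, for which $\delta^2\ge x_i^{-1/10}$. Switches of other levels only add $1$s. Hence this annulus has a $1$-circuit of $\tilde\eta$ with probability at least $1-C\exp(-cx_i^{1/10})$. By the Borel--Cantelli lemma, almost surely all but finitely many of the annuli have such a circuit. Circuits in consecutive annuli intersect. By symmetry, the same holds for $0$-circuits in the mirror images of these annuli.

\emph{Pinches.} We now make sure that the interface does not return from far away. Call $i$ a \emph{pinch} if both $\eta$ and $\eta^*$ have a $1$-path from $(x_i,1)$ to the top side of the rectangle
\[
[x_i-s_i,x_i+s_i]\times[1,10s_i].
\]
By RSW, an $s\times10s$ rectangle is crossed vertically with probability at least $c$. So some vertex of its bottom side starts such a crossing with probability at least $c/s$. By translation invariance, $i$ is a pinch with probability at least $cs_i^{-2}$. These events are independent, and at least $c2^{4j/5}$ indices satisfy $x_i\in[2^j,2^{j+1})$. Therefore, almost surely, for every large $j$ there is a pinch $i(j)$ with $a_j:=x_{i(j)}\in[2^j,2^{j+1})$.

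The two paths of a pinch keep their letters in $\tilde\eta$, and they meet the circuits of the corresponding annuli. For large $j$, the configuration $\tilde\eta$ thus has a $1$-path in $\{y\ge1\}$ from $(a_j,1)$ to $(a_{j+1},1)$. It also has a $0$-path in $\{y\le-1\}$ between the mirror images of these vertices. Together with $(a_j,0)$ and $(a_{j+1},0)$, the two paths form a circuit $Z_j$, and we may choose them so that
\begin{equation}\label{chamber}
Z_j\subset[2^{j-1},2^{j+3}]\times[-2^{j-2},2^{j-2}].
\end{equation}
Exactly one of the two edges joining $(a_j,0)$ to $(a_j,1)$ and to $\mu(a_j,1)$ is mixed. Call it $f_j$. The only mixed edges of $Z_j$ are $f_j$ and $f_{j+1}$. The interior of $Z_j$ contains the open segment between $(a_j,0)$ and $(a_{j+1},0)$. So the oriented interface enters $Z_j$ through $f_j$, and it must leave through $f_{j+1}$. It follows that, for every large $j_0$, the successors of $f_{j_0}$ form an infinite interface whose part between $f_j$ and $f_{j+1}$ is enclosed by $Z_j$.

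\emph{Reading the words.} Let $e_i$ be an edge of this interface between $f_j$ and $f_{j+1}$. By \eqref{chamber}, we have $n_i\le C4^j$, and any altered endpoint of $e_i$ has capacity at least $c2^{j/N}$. Put $\alpha=1/(3N)$. Given $M$, choose $j_0$ so large that
\[
M(C4^j)^\alpha\le c2^{j/N}\qquad\text{for all }j\ge j_0 .
\]
Lemma~\ref{read} then shows that every word of $\Xi(\alpha,M)$ is seen from a fixed endpoint of $f_{j_0}$. The other two assertions follow from translation invariance and by taking all $M\in\N$.
\end{proof}

\section{Proof of Lemma~\ref{delay}}\label{sec3}

In this section $p=1/2$. We build a chain of circuits of geometrically growing size, at a constant cost per circuit. The outer boundaries of the initial segments of the chain give a sequence of lengths, and small detours fill the gaps between them.

\subsection{Circuits with many ears}

An \textbf{ear} of a circuit $\gamma$ is a face that has one side on $\gamma$, its \emph{base}, and whose opposite vertex, its \emph{tip}, has letter $1$ and lies strictly inside $\gamma$. Replacing the base by the two other sides lengthens $\gamma$ by exactly one. An ear is \textbf{exposed} in a set $K$ if it lies in $K$ and its base can be reached from infinity by a curve in $K$ that does not otherwise meet $\gamma$. Put
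\[
K_s=[0,\infty)\times[-s,s],\qquad \ell(s)=s^2\pi(s).
\]

\begin{lemma}\label{brick}
There are $c_0,C_0\in(0,\infty)$ such that, for all large $s$, the following increasing event $\mathcal B_s$ has probability at least $c_0$. There is a $1$-circuit in $\A_s$ of length at most $C_0\ell(s)$ that has at least $c_0\ell(s)$ ears exposed in $K_s$, with distinct tips.
\end{lemma}

\begin{proof}
We use the usual moment estimates for three-arm points; compare \cite{MZ,DHS}. For a vertex $z\in[6.9s,7.1s]\times[-s/10,s/10]$, let
\[
a=z+(-1,0),\qquad a'=z+(-1,1),\qquad t=z+(-2,1).
\]
The two faces that contain the edge $aa'$ have third vertices $z$ and $t$. Let $E_z$ be the event that:
\begin{itemize}
\item $t$ and its six neighbours have letter $1$;
\item some $1$-circuit in $\A_s\cap[-7.5s,7.5s]^2$ contains the edge $aa'$;
\item there is a $0$-circuit $\beta$ in $\A_s\setminus[-7.5s,7.5s]^2$, and a $0$-path in $K_s$ from $z$ to the right side of $O_s$.
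\end{itemize}
Take three separated arms from a ball of fixed radius around $z$ to distance $s/10$, with the $0$-arm landing to the east and the $1$-arms to the north and south. Fix the letters in the ball, and extend the arms by RSW. By (E2), this standard gluing gives $\P(E_z)\ge c\pi(s)$.

If $d=|z-z'|\ge1$, then $E_z\cap E_{z'}$ implies three arms around each of the two points up to distance $d/3$, and around both of them from distance $2d$ to distance $s$. By (E2),
\[
\P(E_z\cap E_{z'})\le C\pi(d)^2\pi(d,s)\le C\pi(d)\pi(s)\le C\,\frac sd\,\pi(s)^2 .
\]
So $X=\sum_z\mathbf 1_{E_z}$ satisfies $\E X\ge c\ell(s)$ and $\E X^2\le C\ell(s)^2$. By the Paley--Zygmund inequality, $X\ge c\ell(s)$ with probability at least some $c_1>0$. Let $Y$ be the number of vertices of $O_s$ from whose neighbours two disjoint $1$-paths and a $0$-path reach distance $s$. Then $\E Y\le C\ell(s)$. By Markov's inequality, for suitable constants,
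\[
\P\big(X\ge c\ell(s),\ Y\le C_0\ell(s)\big)\ge c_1/2 .
\]

Suppose that this event occurs, and let $\gamma$ be the outermost $1$-circuit in $\A_s$. It lies inside $\beta$, because a $0$-path runs from the interior of $\beta$ to the boundary of $O_s$. Since $\gamma$ is outermost, each of its vertices has a neighbour joined to the boundary of $O_s$, and hence to $\beta$, by a $0$-path. Therefore $|\gamma|\le Y$.

Let $z$ be such that $E_z$ occurs. The edge $aa'$ lies on or inside $\gamma$, whereas $z$ is strictly outside. So $aa'$ is an edge of $\gamma$, and the face $aa't$ is inside $\gamma$. The vertex $t$ has no neighbour with letter $0$, so it is not on $\gamma$. Thus $aa't$ is an ear, and the $0$-path from $z$ shows that it is exposed in $K_s$. Different vertices $z$ give different tips.
\end{proof}

\subsection{Circuits of every length}

\begin{proof}[Proof of Lemma~\ref{delay}]
Fix an integer $J\ge4C_0/c_0$, and $\epsilon\in(0,1/10]$ with $(1+\epsilon)^J\le3/2$. Let $s_k=\lfloor s_1(1+\epsilon)^{k-1}\rfloor$, where $s_1$ is a large constant. Then
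\[
s_k\le s_{k+1}\le\tfrac98s_k,\qquad s_{k+J}\le2s_k .
\]
Let $h_1\ge24s_1$ be another large constant, and set $h_{k+1}=h_k+11s_k$. By induction, $h_k\ge24s_k$. Let $n$ be the largest index with $h_n+8s_n\le\rho/400$. Then $n\le C\log\rho$ and $h_n\ge c\rho$.

Suppose that the following increasing events occur.
\begin{itemize}
\item[(a)] All vertices of the rectangle $[-s_1,s_1]\times[2,h_1-2s_1]$ have letter $1$, and so do $u$ and $w$. We write $\gamma_0$ for the boundary of this rectangle.
\item[(b)] For $1\le k\le n$, the translate of $\mathcal B_{s_k}$ by $(0,h_k)$ occurs. We write $\gamma_k$ for its circuit.
\end{itemize}
The circuits $\gamma_0,\dots,\gamma_n$ and their interiors lie in the convex set
\[
\mathcal R=\{(x,y):2\le y\le\rho/400,\ |x|\le s_1+y/2\}.
\]
Let $e$ be the edge joining $(-1,2)$ to $(0,2)$. We claim that $\mathcal R$ contains a $1$-circuit through $e$ of every length from $3$ to $h_n-2$.

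Consecutive circuits $\gamma_k$ and $\gamma_{k+1}$ have intersecting interiors, and neither encloses the other, so they share at least two vertices. Hence $\gamma_0\cup\dots\cup\gamma_k$ is a $2$-connected plane graph, and its unbounded face is bounded by a $1$-circuit $C_k$. This circuit contains $e$. Also $C_{k+1}\subset C_k\cup\gamma_{k+1}$, so
\begin{equation}\label{jump}
|C_{k+1}|\le|C_k|+C_0\ell(s_{k+1}).
\end{equation}

For $i\ge1$, the half-strip $(0,h_i)+K_{s_i}$ meets no circuit of the chain other than $\gamma_i$. For $k\ge i$, the exposed ears of $\gamma_i$ therefore have their bases on $C_k$. Their tips are strictly inside $\gamma_i$, hence strictly inside $C_k$, so they are ears of $C_k$. The same applies to the ears on the right side of $\gamma_0$ below height $h_1-9s_1$. Let $G_k$ be the number of ears of $C_k$ obtained in this way. They have distinct bases and tips, so any subset of them can be inserted. This gives $1$-circuits through $e$ of every length in $[\,|C_k|,|C_k|+G_k]$.

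Since $\pi$ is non-increasing, $\ell(s')\ge\ell(s)/4$ whenever $s/2\le s'\le s$. For $k\ge J$, the last $J$ circuits alone give
\[
G_k\ge Jc_0\ell(s_{k+1})/4\ge C_0\ell(s_{k+1}).
\]
For $k<J$, the ears of $\gamma_0$ give the same bound if $h_1$ is large enough. By \eqref{jump}, $|C_{k+1}|\le|C_k|+G_k$ for all $k<n$. So every length between $|C_0|$ and $|C_n|$ occurs, and $|C_n|\ge h_n-2$.

For the smaller lengths, start from the face of the rectangle in (a) that contains $e$. Add the other faces of the rectangle one at a time, row by row, keeping the union a disc. Each addition changes the perimeter by one, so all lengths from $3$ to $|\gamma_0|=|C_0|$ occur. The claim follows.

Now remove $e$ from a circuit of length $l$, and add the edges from $u$ to $(-1,2)$ and from $(0,2)$ to $w$. This gives a $1$-path from $u$ to $w$ with $l+1$ steps. Paths with one, two or three steps are found among $u$, $(-1,2)$, $(0,2)$ and $w$. For a suitable $\kappa>0$, we obtain paths with any number of steps up to $\kappa\rho$, all contained in $\mathcal R\cup\{u,w\}$.

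It remains to produce $\sigma$. Let $\Gamma$ be the following path of length $O(\rho)$. It goes west from $u$ to $(-2s_1,1)$, and then north-west to height $\lfloor\rho/200\rfloor$. It then goes east, descends south-west by a staircase to $(2s_1,1)$, and goes west to $u'$. For a small constant $\theta$ and $m=3s_1$, the set $\Gamma^\theta$ is contained in $\Lambda_\rho$ and avoids $\mathcal R\cup\{w\}$. We require that
\begin{itemize}
\item[(c)] a $1$-path $\sigma$ in $\Gamma^\theta$ joins $u$ to $u'$.
\end{itemize}
The circuit formed by $\sigma$, $b'$ and $b$ surrounds $w$, and hence the connected set $\mathcal R\cup\{w\}$. So (a), (b) and (c) give a delay line. By Harris' inequality, Lemma~\ref{brick} and (E3), they occur together with probability at least $c\,c_0^{\,n}\rho^{-C}\ge\rho^{-C'}$.
\end{proof}

\section{Proof of Lemma~\ref{enh}}\label{sec4}

We compare the effect of the switches with that of increasing $p$. For this, four arms that reach a hexagon at arbitrary points must be extended to a switch at its centre, at polynomial cost. Throughout, $R=\lfloor4\rho/5\rfloor$.

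\subsection{Routing four arms}

\begin{lemma}\label{route}
There are $\theta,C\in(0,\infty)$ such that the following holds for all large $\rho$. Let $x_1,\dots,x_4$ be distinct vertices with $|x_i|=R$, in counterclockwise order. Then there are paths $\Gamma_1,\dots,\Gamma_4$ of length at most $C\rho$, from $x_1,\dots,x_4$ to $b',w,b,\iota(w)$ respectively, such that:
\begin{itemize}
\item the sets $\Gamma_i^\theta$ are pairwise disjoint, and $\Gamma_i^\theta\setminus\{x_i\}\subset\{|v|<R\}$;
\item $\Gamma_1^\theta$ and $\Gamma_3^\theta$ avoid $\Lambda_\rho\cup\iota(\Lambda_\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $\{|v|=R-h\}$ the ring of depth $h$. Four distinct vertices of a large ring can each take one step to the next ring while staying distinct and in the same cyclic order. Indeed, on each of the six sides choose an unoccupied vertex that is not a corner. Every other non-corner vertex of that side steps to whichever of its two inner neighbours lies in the direction of the chosen vertex. A corner steps to its only inner neighbour.

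Let $D$ be a large constant. Move the four points inwards to depth $4$ in this way, with three additional moves. At depth $1$, slide a point bordering the largest gap by $3D$ along the ring, into that gap. At depth $2$, slide the point behind it by $2D$ in the same direction. At depth $3$, slide the next one by $D$. We obtain four disjoint paths of bounded length, whose ends are at mutual distance at least $cD$.

Parametrize each ring by normalized arc length. Between depths $4$ and $\lfloor\rho/2\rfloor$, let the four parameters move linearly with the depth, preserving their cyclic order, until the points reach the half-lines
\[
\{(x,0):x\ge1\},\quad\{(0,y):y\ge1\},\quad\{(x,0):x\le0\},\quad\{(1,y):y\le-1\}.
\]
Each point moves by $O(1)$ from one ring to the next. Each gap between parameters is a convex combination of its initial and final values, so the points at depth $h$ are at mutual distance at least $c(D+h)$. For large $D$, they can be joined into four disjoint paths of non-decreasing depth. Finally, follow the half-lines to their ends.

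Consider a vertex of $\Gamma_i$ that is $a$ steps from the nearer end of $\Gamma_i$. By construction, for some constant $c'>0$, it is at distance at least $c'a$ from the other three paths and from the ring of depth $0$. If $i\in\{1,3\}$, it is also outside $\Lambda_\rho\cup\iota(\Lambda_\rho)$ and at distance at least $c'a$ from this set. Any $\theta<c'/3$ has the required properties.
\end{proof}

\subsection{The differential inequality}

\begin{proof}[Proof of Lemma~\ref{enh}]
Let $\mathcal Z$ be the set of centres $z$ of the given lattice such that the ball of radius $\rho$ around $z$ is contained in $\A_s$. Let $V$ be the set of vertices within distance $2\rho/3$ of $\mathcal Z$. Every vertex of $\T$ is within distance $2\rho/3$ of the lattice. Since $s\ge10\rho$, the set $V$ contains the annulus
\[
\A'=[-7.5s,7.5s]^2\setminus[-6.5s,6.5s]^2 .
\]

For $t\in[0,1]$, give the vertices of $V$ the parameter $p+2\delta(1-t)$, and all other vertices the parameter $p$. Independently, declare each $z\in\mathcal Z$ \emph{active} with probability $t$. Operate the switches present at active centres, and let $F(t)$ be the probability that the resulting configuration has a $1$-circuit in $\A_s$.

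The probability in the lemma is at least $F(1)$. At $t=0$, the parameter on $\A'$ is at least $1/2+\delta$, so (E1), with the letters exchanged, gives $F(0)\ge1-Ce^{-c\delta^2s}$. It therefore suffices to show that $F'\ge0$. The event is increasing in all the variables, and Russo's formula gives
\begin{equation}\label{russo}
F'(t)=\sum_{z\in\mathcal Z}\P(\text{the activity of $z$ is pivotal})-2\delta\sum_{v\in V}\P(\eta(v)\text{ is pivotal}).
\end{equation}

Let $H_z=\{v:|v-z|<R\}$. This set contains the zone of $z$, and the other zones are at distance at least $9\rho/10$ from $z$. Let $\Piv_z$ be the event that, after operating the other switches, there is a circuit if $H_z$ is filled with $1$s, and none if it is filled with $0$s. It depends neither on the letters in $H_z$ nor on the activity of $z$. If $|v-z|\le2\rho/3$, then changing $\eta(v)$ affects the resulting configuration only in $H_z$. Hence
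\begin{equation}\label{site}
\sum_{v\in V}\P(\eta(v)\text{ is pivotal})\le C\rho^2\sum_{z\in\mathcal Z}\P(\Piv_z).
\end{equation}
We claim that, with $C_1$ independent of $A\ge2$ and of $t$,
\begin{equation}\label{gain}
\P(\text{the activity of $z$ is pivotal})\ge\rho^{-C_1}\P(\Piv_z).
\end{equation}
For $A>C_1+3$ and large $\rho$, \eqref{russo}, \eqref{site} and \eqref{gain} give $F'\ge0$.

To prove \eqref{gain}, condition on the letters outside $H_z$ and on the other activities, and assume $\Piv_z$. If $H_z$ is filled with $0$s, some $0$-path crosses $\A_s$, and it must meet $H_z$. Its parts before the first visit and after the last visit to $H_z$ join the two boundaries of $\A_s$ to two distinct vertices $x_1,x_3$ at distance $R$ from $z$.

If $H_z$ is filled with $1$s, there is a $1$-circuit, which must also meet $H_z$. Close each of its excursions outside $H_z$ by a curve through the hexagon. The winding numbers of these closed curves around $I_s$ add up to $\pm1$. Choose an excursion with non-zero winding number. Its ends $x_2,x_4$ are distinct vertices at distance $R$ from $z$.

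The pairs $\{x_1,x_3\}$ and $\{x_2,x_4\}$ interlace. Otherwise we could join them by disjoint arcs in the hexagon, and obtain a curve crossing the annulus that avoids a closed curve winding around it. We may thus assume that $x_1,\dots,x_4$ are in counterclockwise order. A $0$-path through $H_z$ from $x_1$ to $x_3$ rules out a $1$-circuit, and a $1$-path through $H_z$ from $x_2$ to $x_4$ creates one.

Take $z$ as the origin, and let $\Gamma_1,\dots,\Gamma_4$ be given by Lemma~\ref{route}. Require that there is a switch at $z$. Require also that the ends of $\Gamma_i$ are joined in $\Gamma_i^\theta$ by a $0$-path for $i=1,3$, and by a $1$-path for $i=2,4$. The increasing and the decreasing requirements depend on disjoint sets of vertices. By Harris' inequality, Lemma~\ref{delay} and (E3), they all hold with probability at least $\rho^{-C}$ when the letters in $H_z$ are fair. The actual parameters are within $3\delta\le3\rho^{-2}$ of $1/2$, and $|H_z|\le C\rho^2$. So the probability changes by at most a constant factor.

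On this event, if $z$ is inactive, the edge $bb'$ completes a $0$-path from $x_1$ to $x_3$. If $z$ is active, the vertices $w,b,\iota(w)$ complete a $1$-path from $x_2$ to $x_4$. The activity of $z$ is therefore pivotal, which proves \eqref{gain}.
\end{proof}

\section{Proof of Theorem~\ref{teo2}}\label{sec5}

Call $i$ \emph{good} if the origin is surrounded by a $1$-circuit between distances $4^i$ and $2\cdot4^i$, and by a $0$-circuit between distances $2\cdot4^i$ and $4^{i+1}$. By RSW and the law of large numbers, the good indices almost surely have lower density at least some $c'>0$. A self-avoiding path from $v$ reaches distance $c\sqrt n-|v|$ from the origin within its first $n$ steps. It changes letter between its first visits to the two circuits of each good index that it crosses. This gives $k_\xi(n)\ge c\log n$ for all large $n$, simultaneously for all $\xi\in W_\infty$.

For the second assertion, RSW gives $a\in(0,1)$ such that the cluster of a given vertex reaches distance $n$ with probability at most $Cn^{-a}$. Fix a small $\epsilon>0$, and let $R_j=2^{(1+\epsilon)j}$. By RSW, Markov's inequality and the Borel--Cantelli lemma, almost surely the following hold for all large $j$:
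\begin{itemize}
\item circuits of both letters surround the origin between distances $2^j$ and $R_j$;
\item at most $R_j^{2-a/4}$ vertices of the ball of radius $R_j$ are joined to distance $R_j^{1/2}$ by a monochromatic path.
\end{itemize}
Every monochromatic cluster that meets the ball of radius $2^j$ then has at most $\max\{CR_j,R_j^{2-a/4}\}$ vertices. If $\epsilon$ is small and $j$ is large, this is at most $4^{j-2}$. Suppose that $\xi$ is seen from $v$, and that $n\ge|v|$ satisfies $2^{j-2}\le n<2^{j-1}$. The run starting at position $n$ is read in such a cluster, so $r_\xi(n)\le4^{j-2}\le n^2$. \qed

\section{Proof of Theorem~\ref{teo3}}\label{sec6}

\emph{Proof of (i).} Let $\rho=\max\{\rho_0,\lceil r/\kappa\rceil\}$, and choose $c$ so that $cr^{-A}\le\rho^{-A}$ for every $r$. Use the centres $\rho\Z^2\cap\{y\ge\rho\}$, all of scale $\rho$. Every switch then has capacity at least $r$. Lemma~\ref{enh} applies to both $\eta$ and $\eta^*$, whose laws are $\P_p$ and $\P_{1-p}$. The annuli of Section~\ref{conclusion} and the Borel--Cantelli lemma show that $\tilde\eta$ almost surely has an infinite cluster of each letter.

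Take a finite path from one of these clusters to the other. It contains an odd number of mixed edges. A finite orbit of the successor map defines a closed curve that crosses neither cluster, so both ends of the path lie outside this curve. Such an orbit therefore contains an even number of edges of the path. Hence some orbit is infinite. By Lemma~\ref{read}, all words with runs of length at most $r$ are seen from one vertex of this interface.

\smallskip
\emph{Proof of (ii).} By symmetry, let $p=1/2-\delta$ with $\delta\ge Cr^{-1/4}$. For large $C$, this forces $r$ to be large. Consider the periodic word in which $r$ letters $1$ are followed by one letter $0$. Tile the plane by squares of side $L=\lfloor\sqrt r/10\rfloor$. Call a square \emph{bad} if a $1$-path joins its $L$-neighbourhood to the boundary of its $2L$-neighbourhood, both taken in the supremum norm.

By (E1), a square is bad with probability at most $C'e^{-c\delta^2L}$, which is arbitrarily small if $C$ is large. Badness has a bounded range of dependence, so a Peierls argument shows that the bad squares almost surely do not percolate, even through corners. On the other hand, a $1$-path with $r$ vertices reaches distance at least $(\sqrt r-1)/2$ from each of its vertices. Every square visited by a path that reads the word is therefore bad. So the word is almost surely not seen. \qed

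\end{document}
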